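\documentclass[journal,10pt,final,twoside]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Throughput Scaling of Static Random Networks\\
and the Connes Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\boldmath
We study multihop wireless networks whose link gains are drawn
independently and then never change. There are $n$ source--destination
pairs and $n$ single-antenna relays per layer, the signal-to-noise ratio is
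finite, and every node knows the whole channel. The best known throughput is
of order $n^{1/2}$, while the cut-set bound is of order $n\log n$. We prove
three results.
\begin{enumerate}
\item Under Rayleigh fading, linear relaying over $L$ hops with blocks of
$T$ symbols has throughput $O(LTn^{1/2})$, up to logarithmic factors.

\item If the $T\times T$ relay matrices are replaced by elements of a
tracial von Neumann algebra, four hops give throughput $\Omega(n)$, for every
power-gain law with finite mean and variance.

\item Hence either the Shannon sum capacity is $\Omega(n)$, or an explicit
von Neumann algebra built from the channel is not Connes embeddable.
\end{enumerate}
We do not decide which alternative holds, so the scaling of the Shannon
capacity remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{S}{uppose} that $n$ sources wish to reach $n$ destinations
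through layers of relays, and that each link has an independent random gain
which stays fixed for all time. Two questions arise.
\begin{enumerate}
\item Can the relays, without pooling their antennas, give every pair a rate
that does not vanish as $n$ grows?

\item Is anything gained by using more than two hops?
\end{enumerate}

\subsection{Background and Motivation}

The random connection model is due to Gowaikar, Hochwald and Hassibi
\cite{GHH}. Cui, Haimovich, Somekh, Poor and Shamai \cite{CHSPS} analyzed it
under on-off transmission and decode-and-forward relaying with single-user
decoding. For power gains with finite mean and variance, they bounded the
throughput by $O(n^{1/3})$ for one hop and by $O(n^{1/2})$ for two or more
hops.\footnote{Logarithms are natural. The letters $c$ and $C$, used without
an argument or a node index, denote positive absolute constants that may
change from line to line. We write $\norm{\cdot}$ for the operator norm of
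an operator and for the length of a vector, $\norm{\cdot}_F$ for the
Frobenius norm, and $\Tr$ for the unnormalized matrix trace. Inner products
are linear in the first argument.}
They asked what happens when the decoding restriction is lifted and when the
relays are taken from among the terminals. Behind these questions is a more
basic one: is $n^{1/2}$ a limit of the network, or only of the protocols
considered?

The same exponent appears for a quite different protocol. Dana and Hassibi
\cite{DH} obtained throughput of order $n^{1/2}$ by letting $n$ relays apply
matched filters; see also \cite{MB}. A count of unknowns suggests that this
is the best one can do. Removing the interference among $m$ pairs imposes
about $m^2$ equations, and a layer of relays has only $n$ gains to adjust
\cite{RW}. Processing blocks of $T$ symbols multiplies both numbers by $T^2$.

Throughput that is linear or almost linear in $n$ is known in three other
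settings. Hierarchical cooperation \cite{OLT} uses path loss to run many
clusters in parallel. Ergodic alignment and neutralization
\cite{NGJV,Niesen,JCJ} use channel variation, by waiting for a second channel
matrix that matches the first. Aligned network diagonalization
\cite{GJWJC,SA} works on a fixed channel, but lets the signal-to-noise ratio
(SNR) tend to infinity with $n$ held fixed. A static random network at finite
SNR offers none of these resources. To our knowledge, the best bounds on its
sum capacity are $\Omega(n^{1/2})$ and $O(n\log n)$.

\subsection{Main Results}

Our assumptions are as follows; Section~\ref{sec:model} makes them precise.
\begin{itemize}
\item \emph{Connections:} The gains are independent and identically
distributed (i.i.d.), have uniform phases, and are drawn once.

\item \emph{Channel knowledge:} All nodes know all gains. This is more than
is assumed in \cite{CHSPS}.

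\item \emph{Relaying:} In a \emph{block-linear code}, each relay multiplies
its block of $T$ received symbols by a $T\times T$ matrix, and each
destination treats interference as noise. In an \emph{operator code}, the
matrices are replaced by elements of a von Neumann algebra with a normalized
trace. Powers and rates are given by the same formulas in both cases.
\end{itemize}

The first theorem turns the count of unknowns into a converse at finite SNR.

\begin{theorem}
Under Rayleigh fading, every block-linear code with $L$ hops and block length
$T$ has throughput $O(LTn^{1/2})$, up to logarithmic factors.
\end{theorem}

Thus $n^{1/2+o(1)}$ is the optimal throughput of block-linear codes with
$LT=n^{o(1)}$. One would expect the factor $T$ to be an artifact of the
proof, since longer blocks do not change the ratio of unknowns to equations.
The second theorem shows that this expectation is false for operator codes.

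\begin{theorem}[Main Result]
For every power-gain law with finite mean and variance, there is with high
probability a four-hop operator code in which every pair has a rate bounded
away from zero. The throughput is therefore $\Omega(n)$.
\end{theorem}

The theorem needs only constant total power per layer, and at that power the
order $n$ is optimal.

An operator code is not by itself a physical protocol. It yields one if its
traces can be approximated by traces of matrices, which is the property
known as Connes embeddability \cite{Connes}. Some algebras lack this property
\cite{MIP}, so it cannot be assumed.

\begin{theorem}
With high probability, either every pair can achieve a constant rate in the
Shannon sense, or the algebra constructed in Theorem~2 is not Connes
embeddable. If the Shannon sum capacity is $O(n^{1/2})$, then a random trace
polynomial of degree four has a maximum over operators that exceeds its
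supremum over matrices of all sizes by a factor $\Omega(n^{1/4})$.
\end{theorem}

Our aim was to determine the Shannon scaling, and these results fall short of
that. What they establish is that the $n^{1/2}$ law holds for short linear
codes and fails for operator codes. Any proof of the law for unrestricted
codes, or even of an $o(n)$ bound, would also prove that a specific random
algebra is a counterexample to Connes embedding.

\subsection{Related Work}

Single-hop random connection networks with general fading are treated in
\cite{SKAS}. Limits of linear relaying for two pairs at high SNR are given in
\cite{IFA}. Riis \cite{Riis} studied wired network codes over stably finite
rings, which is the closest precedent we know for operator codes.

The construction in Theorem~2 uses two standard tools of free probability:
circular systems \cite{VDN,NS} and amalgamated free products
\cite{VDN,Popa}. Circular elements attached to the edges of a bipartite graph
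appear in \cite{GJS}. The closest result in spirit is that all Hadamard
matrices of a given order are quantum isomorphic \cite{CM,Gromada}; see also
\cite{BGHP}. That result also rests on planar invariants which do not depend
on the matrix. It needs exact orthogonality and entries of equal modulus,
and a random channel has neither. We get around this by adding a virtual
component to the signal and removing it again with a conditional expectation.

The greedy conditioning in the proof of Theorem~1 is modeled on correlation
rounding \cite{BRS}. Proposition~\ref{prop:three} uses the flattening
argument familiar from tensor principal component analysis \cite{HSS}.

\subsection{Organization of the Paper}

Section~\ref{sec:model} defines the network and the two classes of codes.
Section~\ref{sec:upper} proves the converse for block-linear codes, and
Section~\ref{sec:ach} constructs the operator code.
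Section~\ref{sec:matrices} relates that code to Shannon capacity and explains
why four hops are used. Section~\ref{sec:conclusion} concludes. Three
probabilistic and metric estimates are deferred to the appendices.

\section{System Model}
\label{sec:model}

The network has layers $0,1,\ldots,L$, each with $n$ single-antenna nodes.
Node $j$ of layer $0$ has a message for node $j$ of layer $L$. On hop $s$,
layer $s-1$ transmits and layer $s$ receives:
\begin{equation}
y^{(s)}=H_s\,x^{(s-1)}+z^{(s)},\qquad H_s=\bigl(h^{(s)}_{kl}\bigr)\in\CC^{n\times n}.
\end{equation}
The noise is white, circularly symmetric Gaussian with unit variance. Each
node has average power at most $P$. Different hops use different slots, and
rates are counted per use of each hop. Dividing by $L$ gives rates per slot.

The gains are i.i.d. copies of $h=\sqrt{\gamma}\,\theta$. Here $\theta$ is
uniform on the unit circle and independent of the power gain $\gamma$. The
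law of $\gamma$ does not depend on $n$, has mean one, and has finite
variance. Rayleigh fading is the case of exponential $\gamma$. We write
$\Theta_s=(\theta^{(s)}_{kl})$ for the matrix of phases of $H_s$.

For a given realization, $C_\Sigma$ denotes the Shannon sum capacity. It
allows arbitrary encoders, relay functions, decoders and block lengths.

A \emph{tracial algebra} $(\set M,\tau)$ is a von Neumann algebra with a
faithful normal state satisfying $\tau(xy)=\tau(yx)$. The basic example is
$M_T(\CC)$ with $\tau=\Tr/T$. We write $\norm{x}_2=\tau(x^*x)^{1/2}$.

A \emph{code over $\set M$} assigns an element $D_{s,k}\in\set M$ to node $k$
of layer $s$, for $0\le s<L$. Put $D_s=\diag(D_{s,1},\ldots,D_{s,n})$, and
regard $D_s$ and $H_s$ as elements of $M_n(\set M)$. The received covariances
$K_s$ and the transmitted covariances $Q_s$ are defined by $K_0=I$ and
\begin{equation}
\label{eq:cov}
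Q_s=D_sK_sD_s^*,\qquad K_{s+1}=H_{s+1}Q_sH_{s+1}^*+I.
\end{equation}
The code must satisfy $\tau((Q_s)_{kk})\le P$ for all $s$ and $k$. Let
\begin{equation}
E_j=(H_LD_{L-1}\cdots H_1D_0)_{jj},\qquad N_j=(K_L)_{jj}.
\end{equation}
From \eqref{eq:cov} we have $N_j\ge E_jE_j^*+1$. The rate of pair $j$ is
\begin{equation}
\label{eq:rate}
R_j=-\tau\bigl(\log(1-E_j^*N_j^{-1}E_j)\bigr),
\end{equation}
and the \emph{throughput} is $\sum_jR_j$.

A code over $M_T(\CC)$ is a \emph{block-linear code}. Source $j$ sends
$D_{0,j}u_j$ with $u_j$ a standard Gaussian vector in $\CC^T$, and each relay
multiplies its received block by its matrix. In this case \eqref{eq:rate}
equals $1/T$ times the mutual information between $u_j$ and the block
received by destination $j$. All these rates are achieved together by
Gaussian codebooks and single-user decoding, so $\sum_jR_j\le C_\Sigma$.
A code over a general tracial algebra is an \emph{operator code}.

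In either case,
\begin{equation}
\label{eq:sandwich}
\tau(E_j^*N_j^{-1}E_j)\le R_j\le\tau(\log N_j).
\end{equation}
The left inequality is $-\log(1-u)\ge u$. For the right one, put
$F=N_j^{-1/2}E_j$. The elements $F^*F$ and $FF^*$ have the same spectral
distribution, and
\begin{equation}
\label{eq:FF}
1-FF^*\ge N_j^{-1},
\end{equation}
so the claim follows from operator monotonicity of the logarithm. If
$\norm{H_L}\le\kappa\sqrt n$, Jensen's inequality now gives
\begin{equation}
\label{eq:cutset}
\sum_jR_j\le n\log(1+\kappa^2nP).
\end{equation}

\section{Upper Bound of Throughput Scaling for Block-Linear Codes}
\label{sec:upper}

\setcounter{theorem}{0}

Throughout this section, $\Lambda=\log(2nT(1+P))$.

\begin{theorem}
\label{thm:upper}
Assume Rayleigh fading. With probability at least $1-(L+2)e^{-cn}$, the
following holds for all $T\ge1$. Every block-linear code of block length $T$
satisfies
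\begin{equation}
\sum_jR_j\le C\,LT\sqrt n\,\Lambda^{5/2}.
\end{equation}
The code may depend on all the channel matrices.
\end{theorem}

We show that a fixed code is extremely unlikely to suit the last hop, and
then take a union bound over a net of codes. Define
\begin{equation}
\Psi=\sum_j\Tr(E_j^*N_j^{-1}E_j).
\end{equation}

\begin{lemma}
\label{lem:fixed}
Fix $H_1,\ldots,H_{L-1}$ and a block-linear code that meets the power
constraints. For every integer $k\ge C(T+\log n)$,
\begin{equation}
\Pr\bigl[\Psi>kT\bigl(9+\log(1+nP)\bigr)\bigr]\le2e^{-ck^2},
\end{equation}
where the probability is over $H_L$.
\end{lemma}

\begin{IEEEproof}
Let $\set H$ be the Hilbert space spanned by all source symbols and noise
samples, with covariance as inner product. Represent a random vector
$u\in\CC^T$ by the linear map $\alpha\mapsto\sum_t\alpha_tu_t$ from $\CC^T$
to $\set H$. Let $U_l$ represent the block sent by node $l$ of layer $L-1$,
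and let $Z_j$ represent the noise at destination $j$. With
$g_{jl}=h^{(L)}_{jl}$, that destination observes
\[
Y_j=\sum_lg_{jl}U_l+Z_j .
\]
Let $\Pi_j$ be the projection onto the range of $Y_j$, and let $P_j$ be the
projection onto the span of the symbols of source $j$. The $P_j$ are mutually
orthogonal, and
\[
\Psi=\sum_j\Tr(P_j\Pi_j).
\]

\emph{A subspace revealed by a genie:} Let $\set H_0$ be the sum of the
ranges of the $U_l$. For a subspace $\set V\subset\set H_0$ with projection
$P_{\set V}$, put
\[
U_l'=(I-P_{\set V})U_l,\qquad \Sigma=I+\sum_lU_l'^{*}U_l'.
\]
Start from $\set V=\{0\}$. Suppose that some unit vector $v\in\set H$ and
some $\alpha\in\CC^T$ satisfy
\begin{equation}
\label{eq:greedy}
\sum_l\abs{\ip{U_l'\alpha}{v}}^2>\frac{\alpha^*\Sigma\alpha}{k}.
\end{equation}
By projecting and normalizing, we may take $v\in\set H_0\ominus\set V$.
Adjoin $v$ to $\set V$. This replaces $\Sigma$ by $\Sigma-\Delta$, where
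$\Delta\ge0$ and $\norm{\Sigma^{-1/2}\Delta\Sigma^{-1/2}}>1/k$. Hence
$\log\det\Sigma$ falls by at least $1/k$. It is never negative, and by the
power constraints it starts at no more than $T\log(1+nP)$. The process
therefore stops with
\begin{equation}
\label{eq:dimV}
\dim\set V\le kT\log(1+nP).
\end{equation}
The subspace $\set V$ does not depend on $H_L$.

Put $\tilde U_l=U_l'\Sigma^{-1/2}$ and
\[
\tilde Y_j=(I-P_{\set V})Y_j\Sigma^{-1/2}
=\sum_lg_{jl}\tilde U_l+Z_j\Sigma^{-1/2}.
\]
Then $\EE[\tilde Y_j^*\tilde Y_j]=I$. Since \eqref{eq:greedy} has no
solution, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:weak}
\Bigl\lVert\sum_lg_l\tilde U_l\Bigr\rVert\le\frac{\norm g}{\sqrt k}
\qquad\text{for all }g\in\CC^n.
\end{equation}

\emph{Destinations that can null the interference:} Call $j$ \emph{bad} if
$\norm{\tilde Y_j^*\tilde Y_j-I}>1/2$. Fix a unit vector $\alpha$. The range
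of $Z_j$ is orthogonal to $\set H_0$, so \eqref{eq:weak} gives
\[
\norm{\tilde Y_j\alpha}^2-1=\sum_r\mu_r(\xi_r-1),
\]
where the $\xi_r$ are i.i.d. unit exponentials, $0\le\mu_r\le1/k$, and
$\sum_r\mu_r\le1$. By Bernstein's inequality, this exceeds $1/4$ in modulus
with probability at most $2e^{-ck}$.

The unit sphere of $\CC^T$ has a $1/4$-net of at most $81^T$ points, and the
norm of a Hermitian matrix is at most twice the largest modulus of its
quadratic form on that net \cite{Vershynin}. So $j$ is bad with probability
at most $2\cdot81^Te^{-ck}$, independently for different $j$. The probability
that $k$ or more indices are bad is at most
\[
\bigl(2n\cdot81^Te^{-ck}\bigr)^k\le e^{-ck^2/2}.
\]
Each bad index contributes at most $T$ to $\Psi$.

\emph{The remaining destinations:} The range of $Y_j$ lies in the orthogonal
sum of $\set V$ and the range of $\tilde Y_j$. If $j$ is not bad, it follows
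that $\Pi_j\le P_{\set V}+2\tilde Y_j\tilde Y_j^*$. These indices contribute
at most $\dim\set V+2W$, where
\[
W=\sum_{j}\Bigl\lVert\sum_lg_{jl}P_j\tilde U_l\Bigr\rVert_F^2 .
\]
This is a nonnegative quadratic form in the Gaussian entries of $H_L$. Its
mean is at most $\sum_l\norm{\tilde U_l}_F^2\le T$, and by \eqref{eq:weak}
its eigenvalues are at most $T/k$. Using $-\log(1-u)\le2u$ for
$0\le u\le1/2$, we get $\EE[e^{kW/(2T)}]\le e^{k}$. Hence
$\Pr[W>4kT]\le e^{-k^2}$.

Outside the two exceptional events, $\Psi\le kT+\dim\set V+8kT$. The lemma
follows from \eqref{eq:dimV}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Except with probability $Le^{-cn}$, all the $H_s$ have norm at most
$3\sqrt n$. Condition on $H_1,\ldots,H_{L-1}$ with this property. The power
constraints do not involve $H_L$, so the set of admissible codes of block
length $T$ is now fixed.

Appendix~\ref{app:net} constructs a subset $\set F_T$ of these codes with
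\begin{equation}
\label{eq:netsize}
\log\abs{\set F_T}\le CnL^2T^2\Lambda .
\end{equation}
It has the property that, whenever $\norm{H_L}\le3\sqrt n$, the value of
$\Psi$ for any admissible code is within $T$ of its value for some member of
$\set F_T$.

Apply Lemma~\ref{lem:fixed} to every member of $\set F_T$, with
$k=\lceil C_1LT\sqrt{n\Lambda}\,\rceil$ and $C_1$ a large absolute constant.
The union bound fails with probability at most $e^{-nT^2}$, and these
probabilities sum over $T$ to at most $2e^{-n}$. Outside the exceptional
events, every admissible code has
\begin{equation}
\label{eq:Psi}
\Psi\le CLT^2\sqrt n\,\Lambda^{3/2}.
\end{equation}

Finally, $\norm{N_j}\le S$ with $S=2+9n^2PT$. By \eqref{eq:FF}, each
eigenvalue $u$ of $E_j^*N_j^{-1}E_j$ lies in $[0,1-1/S]$. On that interval,
convexity gives $-\log(1-u)\le2u\log S$. Therefore
$\sum_jR_j\le2\Psi\log S/T$, and \eqref{eq:Psi} completes the proof.
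\end{IEEEproof}

\begin{remark}
The scheme of \cite{DH} is a block-linear code with $L=2$ and $T=1$. So, for
fixed $P$, Theorem~\ref{thm:upper} has the correct exponent whenever
$LT=n^{o(1)}$. It also shows that linear throughput with a bounded number of
hops needs $T\ge n^{1/2-o(1)}$.
\end{remark}

\section{Achievability of Linear Throughput by Operator Codes}
\label{sec:ach}

From now on $L=4$. The construction works for every channel that satisfies
two deterministic conditions. Define
\[
\lambda_{ij}=\frac1n\sum_k\bigl\lvert h^{(2)}_{ik}h^{(1)}_{kj}\bigr\rvert,
\qquad
\lambda'_{ij}=\frac1n\sum_l\bigl\lvert h^{(4)}_{jl}h^{(3)}_{li}\bigr\rvert .
\]
Given $\kappa\ge1$ and $\lambda>0$, call the channel
\emph{$(\kappa,\lambda)$-regular} if
\begin{gather}
\norm{H_s}\le\kappa\sqrt n,\quad \norm{\Theta_s}\le\kappa\sqrt n
\quad(1\le s\le4),\label{eq:reg1}\\
\lambda_{ij}\ge\lambda,\quad\lambda'_{ij}\ge\lambda\quad(1\le i,j\le n).
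\label{eq:reg2}
\end{gather}
Appendix~\ref{app:regular} shows that the random channel is regular, with
probability tending to one, for $\kappa=3$ and
$\lambda=(\EE\sqrt\gamma)^2/2$.

\begin{theorem}
\label{thm:ach}
If the channel is $(\kappa,\lambda)$-regular and $nP\ge1$, there is an
operator code with
\begin{equation}
\label{eq:rho}
R_j\ge\rho:=\frac{\lambda^4}{64\,\kappa^4(1+\kappa^2)^4}
\qquad\text{for every }j.
\end{equation}
\end{theorem}

Together with \eqref{eq:cutset}, this shows that the optimal throughput of
operator codes is $\Theta(n)$ when $P=1/n$. For fixed $P$ it lies between
$\Omega(n)$ and $O(n\log n)$.

The idea of the proof is as follows. The relays of layer $1$ apply free
circular elements. The first two hops then act as an $n\times n$ array of
operators, and the same is true of the last two hops. After a virtual
component is added, products along walks in either array have traces that do
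not depend on the channel at all. This allows the sources and the middle
layer to turn one array into the adjoint of the other, using one unitary per
node.

\subsection{Four-Hop Relaying Scheme}

Let $C_j,B_k,A_i,B'_l$ be contractions in a tracial algebra, one for each
node of layers $0,1,2,3$ respectively. Define
\begin{equation}
\label{eq:phi}
\phi_j=\frac1{n^2}\sum_{k,i,l}
h^{(4)}_{jl}h^{(3)}_{li}h^{(2)}_{ik}h^{(1)}_{kj}\,\tau(B'_lA_iB_kC_j).
\end{equation}

\begin{lemma}
\label{lem:rate}
If $\norm{H_s}\le\kappa\sqrt n$ for all $s$ and $nP\ge1$, there is a code
over the same algebra with $R_j\ge\abs{\phi_j}^2/(1+\kappa^2)^4$ for every
$j$.
\end{lemma}

\begin{IEEEproof}
Put $S=1+\kappa^2nP$ and $a=\sqrt{P/S}$. Take
\begin{align*}
D_{0,j}&=\sqrt P\,C_j, & D_{1,k}&=aB_k,\\
D_{2,i}&=aA_i, & D_{3,l}&=aB'_l .
\end{align*}
Induction in \eqref{eq:cov} gives $Q_s\le PI$ and $K_{s+1}\le SI$. In
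particular, the power constraints hold. Also
$\tau(E_j)=\sqrt P\,a^3n^2\phi_j$. By \eqref{eq:sandwich},
\[
R_j\ge\frac{\norm{E_j}_2^2}{S}\ge\frac{\abs{\tau(E_j)}^2}{S}
=\Bigl(\frac{nP}{S}\Bigr)^4\abs{\phi_j}^2 .
\]
Since $nP\ge1$, we have $nP/S\ge1/(1+\kappa^2)$.
\end{IEEEproof}

\subsection{Orthonormal Arrays}

Call an $n\times n$ array of vectors \emph{orthonormal} if each of its rows
and each of its columns is an orthonormal set. Nothing is required of two
entries that lie in different rows and different columns. The next lemma uses
this freedom.

\begin{lemma}
\label{lem:complete}
Let $(\hat v_{ij})$ be an array of unit vectors in $\CC^n$. Suppose that the
Gram matrix of each row and of each column has norm at most $\kappa^2$, and
put $\alpha=1/(\kappa\sqrt2)$. Then there are vectors $r_{ij}\in\CC^{n^2}$
such that $\tilde v_{ij}=\alpha\hat v_{ij}\oplus r_{ij}$ is an orthonormal
array.
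\end{lemma}

\begin{IEEEproof}
Define two matrices indexed by pairs $(i,j)$:
\begin{align*}
G^{\rm row}_{ij,i'j'}&=\delta_{ii'}\ip{\hat v_{ij}}{\hat v_{i'j'}},\\
G^{\rm col}_{ij,i'j'}&=\delta_{jj'}\ip{\hat v_{ij}}{\hat v_{i'j'}}.
\end{align*}
Both are block diagonal with norm at most $\kappa^2$. Hence
\[
G=(1+\alpha^2)I-\alpha^2(G^{\rm row}+G^{\rm col})
\]
is positive semidefinite. Let $(r_{ij})$ have Gram matrix $G$. The diagonal
entries of $G$ equal $1-\alpha^2$, so each $\tilde v_{ij}$ is a unit vector.
For two distinct positions in a common row or column, the entry of $G$ is
$-\alpha^2\ip{\hat v_{ij}}{\hat v_{i'j'}}$, so the two vectors are
orthogonal.
\end{IEEEproof}

\subsection{Coupling of Two Arrays}

We use two standard constructions.

\emph{Circular systems \cite{VDN,NS}:} For a finite-dimensional Hilbert space
$\set K$, there is a tracial algebra $\set P$ generated by elements $c(v)$,
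$v\in\set K$, with the following properties. The map $c(\cdot)$ is linear,
$\norm{c(v)}=2\norm v$, and
\[
\tau(c(v)c(w)^*)=\ip vw,\qquad\tau(c(v)c(w))=0 .
\]
If each $a_r$ has the form $c(v)$ or $c(v)^*$, then
\begin{equation}
\label{eq:wick}
\tau(a_1\cdots a_p)=\sum_{\pi}\prod_{\{r,s\}\in\pi}\tau(a_ra_s),
\end{equation}
where $\pi$ ranges over the noncrossing pairings of $\{1,\ldots,p\}$.

\emph{Amalgamated free products \cite{VDN,Popa}:} Suppose that two tracial
algebras $\set M_1,\set M_2$ contain a common unital von Neumann subalgebra
$\set N$ on which their traces agree. Then both embed, preserving traces and
identifying the two copies of $\set N$, in a tracial algebra
$(\set Q,\tr)=\set M_1*_{\set N}\set M_2$. For $\xi\in\set M_1$ and
$\eta\in\set M_2$,
\begin{equation}
\label{eq:amalg}
\tr(\eta^*\xi)=\tr\bigl(\mathsf E(\eta)^*\mathsf E(\xi)\bigr).
\end{equation}
Here $\mathsf E$ is the conditional expectation onto $\set N$, that is, the
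orthogonal projection for the trace inner product.

\begin{lemma}
\label{lem:couple}
Let $(\tilde v_{ij})$ and $(\tilde w_{ij})$ be orthonormal arrays in
$\set K$. There is a tracial algebra $(\set M,\tau)$ containing two circular
systems $c(\cdot)$, $c'(\cdot)$ over $\set K$ and unitaries $A_i$, $C_j$ such
that
\begin{equation}
\label{eq:couple}
\tau\bigl(c'(w)^*A_i\,c(v)\,C_j\bigr)
=\ip{v}{\tilde v_{ij}}\,\overline{\ip{w}{\tilde w_{ij}}}
\end{equation}
for all $i,j$ and all $v,w\in\set K$.
\end{lemma}

\begin{IEEEproof}
Regard the row indices $i$ and the column indices $j$ as the two disjoint
sides of a complete bipartite graph with $2n$ vertices. Let
$\set M_1=M_{2n}(\CC)\otimes\set P$, with normalized trace $\tr$ and with
matrix units $e_{uu'}$ indexed by the vertices. Put
\[
x_{ij}=e_{ij}\otimes c(\tilde v_{ij}),
\]
and let $\set N_1$ be the von Neumann algebra generated by the $x_{ij}$ and
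the diagonal units $e_{uu}$.

A product of elements $x_{ij}$ and $x_{ij}^*$ vanishes unless its letters
follow a walk in the graph. In that case it equals
$e_{uu'}\otimes a_1\cdots a_p$, where $u$ and $u'$ are the ends of the walk.

\emph{Step 1 (weights of pairings):} For such a walk, we claim that the term
of a pairing $\pi$ in \eqref{eq:wick} is $0$ or $1$, that its value depends
only on the walk and on $\pi$, and that it is $0$ unless the walk is closed.

Every nonempty noncrossing pairing contains a pair of consecutive letters.
Two consecutive edges share a vertex, so their vectors lie in a common row or
a common column of the array. The factor of this pair is therefore $1$ if the
walk returns along the same edge, and $0$ otherwise. In the first case,
delete the two letters. This leaves a shorter walk with the same ends,
together with a noncrossing pairing of it. The claim follows by induction.

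\emph{Step 2 (the subalgebra does not depend on the array):} Build
$\set M_2$ and $\set N_2$ in the same way from $(\tilde w_{ij})$, using a
second circular system $c'(\cdot)$, matrix units $f_{uu'}$, and elements
$x'_{ij}=f_{ij}\otimes c'(\tilde w_{ij})$. By Step~1, every word in the
generators of $\set N_1$ and their adjoints has the same trace as the
corresponding word in $\set N_2$. The traces are faithful and normal, so
\[
e_{uu}\mapsto f_{uu},\qquad x_{ij}\mapsto x'_{ij}
\]
extends to a trace-preserving isomorphism. Identify $\set N_1$ and $\set N_2$
in this way, and call the result $\set N$.

\emph{Step 3 (conditional expectation):} We claim that
\begin{equation}
\label{eq:condexp}
\mathsf E\bigl(e_{ij}\otimes c(v)\bigr)=\ip{v}{\tilde v_{ij}}\,x_{ij}.
\end{equation}
By linearity, it suffices to show that $e_{ij}\otimes c(v)$ is orthogonal to
every word in the generators when $v\perp\tilde v_{ij}$. Only words of the
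form $e_{ij}\otimes a_1\cdots a_p$ need to be considered. Expand
$\tau(c(v)^*a_1\cdots a_p)$ by \eqref{eq:wick}.

In a nonzero term, $c(v)^*$ is paired with a letter
$a_r=c(\tilde v_{i'j'})$. Because the pairing is noncrossing, the letters
before $a_r$ are paired among themselves, and so are the letters after it.
By Step~1, both of these subwalks are closed or empty. This forces $i'=i$ and
$j'=j$. The term then contains the factor $\ip{\tilde v_{ij}}{v}=0$, which
proves \eqref{eq:condexp}. The same argument gives
\begin{equation}
\label{eq:condexp2}
\mathsf E\bigl(f_{ij}\otimes c'(w)\bigr)=\ip{w}{\tilde w_{ij}}\,x_{ij}.
\end{equation}

\emph{Step 4 (the unitaries):} Form $\set Q=\set M_1*_{\set N}\set M_2$. In
$\set Q$ we have $e_{uu}=f_{uu}$ for every vertex $u$. Fix a vertex $o$ and
let
\begin{equation}
\label{eq:M}
\set M=e_{oo}\set Qe_{oo},\qquad\tau=2n\tr .
\end{equation}
Place the two circular systems in $\set M$ as $e_{oo}\otimes c(v)$ and
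$f_{oo}\otimes c'(w)$. Define
\[
A_i=f_{oi}e_{io},\qquad C_j=e_{oj}f_{jo}.
\]
These are unitaries of $\set M$, because $e_{uu}=f_{uu}$. Moreover,
\[
A_i\bigl(e_{oo}\otimes c(v)\bigr)C_j=f_{oi}\bigl(e_{ij}\otimes c(v)\bigr)f_{jo}.
\]
By cyclicity of the trace, the left side of \eqref{eq:couple} equals
\[
2n\tr\Bigl(\bigl(f_{ij}\otimes c'(w)\bigr)^*\bigl(e_{ij}\otimes c(v)\bigr)\Bigr).
\]
Now apply \eqref{eq:amalg}, \eqref{eq:condexp} and \eqref{eq:condexp2}, and
use $\tr(x_{ij}^*x_{ij})=1/(2n)$.
\end{IEEEproof}

\subsection{Proof of Achievability}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
Define vectors $v_{ij},w_{ij}\in\CC^n$ by
\[
v_{ij}(k)=\frac{h^{(2)}_{ik}h^{(1)}_{kj}}{\sqrt n},\qquad
w_{ij}(l)=\frac{\overline{h^{(4)}_{jl}h^{(3)}_{li}}}{\sqrt n}.
\]
Define $\hat v_{ij}$ and $\hat w_{ij}$ by the same formulas with each gain
replaced by its phase. These are unit vectors, and
\[
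\ip{v_{ij}}{\hat v_{ij}}=\lambda_{ij},\qquad
\ip{w_{ij}}{\hat w_{ij}}=\lambda'_{ij}.
\]
For fixed $i$, the vectors $\hat v_{ij}$ are the columns of
$\Theta_1/\sqrt n$ multiplied by one diagonal unitary. For fixed $j$, they
are the rows of $\Theta_2/\sqrt n$ multiplied by one diagonal unitary. By
\eqref{eq:reg1}, the array $(\hat v_{ij})$ satisfies the hypothesis of
Lemma~\ref{lem:complete}. So does $(\hat w_{ij})$, for the same reason.

Let $(\tilde v_{ij})$ and $(\tilde w_{ij})$ be the resulting orthonormal
arrays in $\set K=\CC^n\oplus\CC^{n^2}$. View $v_{ij}$ and $w_{ij}$ as
vectors in the first summand. Then
\[
\ip{v_{ij}}{\tilde v_{ij}}=\alpha\lambda_{ij},\qquad
\ip{w_{ij}}{\tilde w_{ij}}=\alpha\lambda'_{ij}.
\]
Take $\set M$, $A_i$ and $C_j$ from Lemma~\ref{lem:couple}. With
$\varepsilon_1,\ldots,\varepsilon_n$ the standard basis of $\CC^n$, put
\[
B_k=\tfrac12c(\varepsilon_k),\qquad B'_l=\tfrac12c'(\varepsilon_l)^* .
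\]
These are contractions. Carrying out the sums over $k$ and $l$ in
\eqref{eq:phi}, and then using \eqref{eq:couple} and \eqref{eq:reg2}, gives
\begin{align}
\phi_j&=\frac1{4n}\sum_i\tau\bigl(c'(w_{ij})^*A_i\,c(v_{ij})\,C_j\bigr)\notag\\
&=\frac{\alpha^2}{4n}\sum_i\lambda_{ij}\lambda'_{ij}
\ \ge\ \frac{\lambda^2}{8\kappa^2}.\label{eq:philower}
\end{align}
Lemma~\ref{lem:rate} now gives \eqref{eq:rho}.
\end{IEEEproof}

\begin{remark}
The vectors $r_{ij}$ are never transmitted. Their only role is to make the
two subalgebras isomorphic. The conditional expectation \eqref{eq:condexp}
shows that leaving them out costs a constant factor in amplitude. The
operators $A_i,B_k,B'_l,C_j$ depend on the channel only through its phases.
\end{remark}

\begin{remark}
Dedicated relays are not needed. In an ad hoc network of $5n$ nodes with
i.i.d. gains, fix any $n$ disjoint pairs and divide the other $3n$ nodes into
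three layers. Activating one hop at a time gives the model of
Section~\ref{sec:model}, at a cost of a factor four in rate.
\end{remark}

\section{From Operators to Matrices}
\label{sec:matrices}

\subsection{Consequences for Shannon Capacity}

A tracial algebra is \emph{Connes embeddable} if the following holds. For
every finite family of contractions in it, every finite set of words in these
contractions and their adjoints, and every $\epsilon>0$, there are matrix
contractions for which the normalized trace of each word is correct to within
$\epsilon$.

Let $\Phi=\frac1n\sum_j\phi_j$. This is a trace polynomial of degree four in
$4n$ contractions, with coefficients given by the channel. Let
$\omega_{\rm op}$ be the supremum of $\abs\Phi$ over all tracial algebras.
Let $\omega_{\rm mat}$ be its supremum over matrices of all sizes.

\begin{theorem}
\label{thm:dich}
Let the channel be $(\kappa,\lambda)$-regular, let $nP\ge1$, and let $\set M$
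be the algebra \eqref{eq:M} used in the proof of Theorem~\ref{thm:ach}.
\begin{enumerate}
\item If $\set M$ is Connes embeddable, then block-linear codes give all
pairs any common rate below $\rho$. In particular $C_\Sigma\ge\rho n$.

\item In all cases,
\begin{equation}
\label{eq:ratio}
\omega_{\rm op}\ge\omega_{\rm mat}\sqrt{\rho n/C_\Sigma}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Suppose that $\set M$ is embeddable. Approximate the traces of the $n^4$
words $B'_lA_iB_kC_j$ by matrix contractions. The resulting numbers $\phi_j$
can be made as close as we wish to those in \eqref{eq:philower}.
Lemma~\ref{lem:rate}, applied over $M_T(\CC)$, proves the first part.

For the second part, apply Lemma~\ref{lem:rate} to arbitrary matrix
contractions. By the Cauchy--Schwarz inequality,
\[
C_\Sigma\ge\sum_j\frac{\abs{\phi_j}^2}{(1+\kappa^2)^4}
\ge\frac{n\abs\Phi^2}{(1+\kappa^2)^4}.
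\]
Thus $\omega_{\rm mat}^2\le(1+\kappa^2)^4C_\Sigma/n$. On the other hand,
\eqref{eq:philower} gives $\omega_{\rm op}^2\ge(1+\kappa^2)^4\rho$. These two
bounds imply \eqref{eq:ratio}.
\end{IEEEproof}

In particular, a bound $C_\Sigma=O(n^{1/2})$ would imply
$\omega_{\rm op}/\omega_{\rm mat}=\Omega(n^{1/4})$. Both proofs use only
block-linear codes, so the same conclusion would follow from removing the
factor $T$, and the dependence of $\Lambda$ on $T$, in
Theorem~\ref{thm:upper}.

\begin{remark}
No argument that remains valid in every tracial algebra can give an $o(n)$
bound for four hops. This covers arguments built from the Cauchy--Schwarz
inequality, operator norm bounds, cyclicity of the trace and concavity of the
logarithm. It also covers certificates that bound $\abs\Phi$ by sums of
Hermitian squares and commutators, as in \cite{KS}. The proof of
Theorem~\ref{thm:upper} is not of this kind, because it covers the set of
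codes by a finite net.
\end{remark}

\begin{remark}
The algebras $\set M_1$ and $\set M_2$ are embeddable, since circular systems
are limits of Gaussian random matrices \cite{VDN}. Embeddability passes to
free products amalgamated over a hyperfinite subalgebra \cite{BDJ}. That
theorem does not apply here. For $n\ge2$, the corner $e_{ii}\set Ne_{ii}$
contains the free diffuse elements $x_{ij}x_{ij}^*$, $1\le j\le n$, so
$\set N$ is not hyperfinite. See \cite{GKMP} for a discussion of more general
amalgams. We do not know whether $\set M$ is embeddable.
\end{remark}

\subsection{Discussion of the Number of Hops}

The scheme of Section~\ref{sec:ach} keeps a constant correlation between each
source and its destination. With three hops, no choice of contractions can do
this, even in a general tracial algebra. The three-hop counterpart of $\Phi$
is
\[
\Phi_3=n^{-5/2}\sum_{j,k,l}h^{(3)}_{jl}h^{(2)}_{lk}h^{(1)}_{kj}\,
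\tau(B_lA_kC_j).
\]

\begin{proposition}
\label{prop:three}
Under Rayleigh fading, with probability tending to one,
$\abs{\Phi_3}\le Cn^{-1/4}\log^{5/4}n$ for all contractions in all tracial
algebras.
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:three}.
\end{IEEEproof}

This is a bound on correlation, and we do not claim it as a converse on rate.
It shows that the construction of Section~\ref{sec:ach} cannot be shortened
by a hop.

\section{Concluding Remarks}
\label{sec:conclusion}

In a static network with random connections, the $n^{1/2}$ law is exact up to
$n^{o(1)}$ factors for linear relaying with short blocks and few hops. Once
the relay operations may lie in a general tracial algebra, four hops give
linear throughput. The Shannon capacity is therefore linear or larger, unless
these operator codes cannot be approximated by matrices.

The main open question is whether $\omega_{\rm mat}$ stays bounded away from
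zero as $n$ grows. A positive answer would give linear throughput with no
path loss, channel variation or high SNR. It would be enough to prove
$\omega_{\rm mat}\ge n^{-1/4+\epsilon}$ in order to beat the $n^{1/2}$ law by
a power of $n$. A negative answer would show that typical polynomials in a
simple random family violate Connes embedding. It also remains open whether
operator codes attain the order $n\log n$ at fixed power per node.

\appendices

\section{A Net of Block-Linear Codes}
\label{app:net}

Since $K_s\ge I$, the power constraints give $\norm{D_{s,k}}\le\sqrt{PT}$.
Put $b=3\sqrt n+\sqrt{PT}$, so that $b\ge3$ bounds the norms of all $D_s$ and
$H_s$. Measure the distance between two codes by
$\max_s\norm{D_s-D'_s}$.

Let $G_s=H_LD_{L-1}\cdots H_{s+1}D_s$ for $s<L$, and let $G_L=I$. Then
$E_j=(G_0)_{jj}$ and $K_L=\sum_{s=0}^LG_sG_s^*$, with $\norm{G_s}\le b^{2L}$.
For two admissible codes at distance at most $\delta$, telescoping gives
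\[
\norm{G_s-G_s'}\le b^{3L}\delta,\qquad\norm{K_L-K_L'}\le b^{7L}\delta .
\]
Because $N_j\ge1$ and $N_j'\ge1$, we also have
$\norm{N_j^{-1}-N_j'^{-1}}\le b^{7L}\delta$. It follows that
\[
\abs{\Psi-\Psi'}\le nT\bigl(2b^{5L}+b^{11L}\bigr)\delta\le nTb^{12L}\delta .
\]

Take $\delta=b^{-12L}/n$, and let $\set F_T$ be a maximal $\delta$-separated
set of admissible codes. The codes lie in a ball of radius $b$ in a real
normed space of dimension $2nLT^2$. Comparing volumes gives
\[
\abs{\set F_T}\le(1+2b/\delta)^{2nLT^2}.
\]
Since $\log b\le C\Lambda$, this proves \eqref{eq:netsize}.

\section{Regularity of the Random Channel}
\label{app:regular}

The entries of $H_s$ and of $\Theta_s$ have mean zero, variance one and
finite fourth moment. For $H_s$, the last property is the finite variance of
$\gamma$. For $n\times n$ matrices with such i.i.d. entries, the norm divided
by $\sqrt n$ converges to $2$ in probability \cite[Ch.~5]{BS}. This gives
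\eqref{eq:reg1} with $\kappa=3$.

For independent nonnegative variables $\xi_k$ and $t>0$, Maurer's inequality
\cite{Maurer} states that
\[
\Pr\Bigl[\sum_k(\EE\xi_k-\xi_k)\ge t\Bigr]
\le\exp\Bigl(-\frac{t^2}{2\sum_k\EE\xi_k^2}\Bigr).
\]
Each $\lambda_{ij}$ and each $\lambda'_{ij}$ is an average of $n$ such
variables, with mean $(\EE\sqrt\gamma)^2=2\lambda$ and second moment one.
Hence \eqref{eq:reg2} fails with probability at most
$2n^2e^{-n\lambda^2/2}$.

\section{Proof of Proposition~\ref{prop:three}}
\label{app:three}

With probability tending to one, $\norm{H_2}\le3\sqrt n$ and every power gain
is at most $3\log n$. Condition on $H_2$ and on all the power gains, and
assume these bounds. Define $n\times n$ matrices $S_j$ by
\[
(S_j)_{lk}=h^{(3)}_{jl}h^{(2)}_{lk}h^{(1)}_{kj}.
\]
They are conditionally independent, and $\norm{S_j}\le9\sqrt n\log n$. Put
$M=\sum_jS_j\otimes\overline{S_j}$.

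The matrix Hoeffding inequality \cite{Tropp} bounds the probability that a
sum of $n$ independent centered $d\times d$ matrices, each of norm at most
$\beta$, has norm at least $t$ by $2d\,e^{-t^2/(8n\beta^2)}$. With
probability tending to one, it gives
\begin{equation}
\label{eq:Mdev}
\norm{M-\EE M}\le Cn^{3/2}\log^{5/2}n .
\end{equation}
The phases are uniform, so the entry of $\EE M$ in position $(ll',kk')$
vanishes unless $l=l'$ and $k=k'$. Each of the remaining $n^2$ entries is at
most $27n\log^3n$.

Now take any contractions and put $X_j=\sum_{l,k}(S_j)_{lk}B_lA_k$. By the
Cauchy--Schwarz inequality and cyclicity of the trace,
\begin{align*}
\abs{\Phi_3}^2&\le n^{-4}\sum_j\norm{X_j}_2^2\\
&=n^{-4}\sum_{l,l',k,k'}M_{ll',kk'}\,\tau\bigl(B_{l'}^*B_l\,A_kA_{k'}^*\bigr).
\end{align*}
Each of the families $(B_{l'}^*B_l)$ and $(A_kA_{k'}^*)$ consists of $n^2$
vectors with $\norm\cdot_2\le1$. Splitting $M$ into $M-\EE M$ and $\EE M$
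therefore gives
\[
\abs{\Phi_3}^2\le n^{-2}\norm{M-\EE M}+27n^{-1}\log^3n .
\]
The proposition follows from \eqref{eq:Mdev}.

\end{document}
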